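\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}

\title[Vanishing orders for sublinear equations]{The nodal set of solutions to sublinear equations: a short proof of non-degeneracy and of the classification of vanishing orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u \not\equiv 0$ solve
\[
-\Delta u = \lambda_+ (u^+)^{q-1} - \lambda_- (u^-)^{q-1} \quad \text{in } B_1 \subset \R^N,
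\]
with $\lambda_\pm>0$ and $1\le q<2$. Soave and Terracini proved that the vanishing order of $u$ at any zero is either $2/(2-q)$ or a smaller positive integer, and that $u$ is non-degenerate at that order. We give a short, self-contained proof. A single differential inequality shows that the Weiss functional has a negative limit at every point, and this implies non-degeneracy. The same inequality gives strong unique continuation, also when $\lambda_-=0$. We then recover the homogeneity of blow-ups, the dimension estimate for the singular set, and its partial stratification.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros of weak solutions to
\begin{equation}\label{eq}
-\Delta u = f(u) := \lambda_+ (u^+)^{q-1} - \lambda_- (u^-)^{q-1} \quad \text{in } B_1 \subset \R^N,
\end{equation}
where $N \ge 2$, $1 \le q<2$, $\lambda_\pm \ge 0$ and $u^\pm=\max\{\pm u,0\}$. For $q=1$ we read $(u^\pm)^0$ as the indicator function of $\{\pm u>0\}$, and \eqref{eq} is the unstable two-phase membrane problem. The equation is invariant under the scaling of degree
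\[
\gamma:=\frac{2}{2-q}.
\]

When $f$ is Lipschitz and $f(0)=0$, a solution is asymptotic to a harmonic polynomial at each zero, and its nodal set is well understood \cite{CF,Han94}. That theory does not cover \eqref{eq}, because $f(u)/u$ is unbounded near the nodal set. For $\lambda_\pm>0$, unique continuation from open sets is due to Soave and Weth \cite{SW}, and R\"uland \cite{Ru} obtained the strong form for $q>1$ by Carleman estimates. Soave and Terracini \cite{ST} then classified the vanishing orders and proved that every solution is non-degenerate. Both phases are needed for this, since degenerate solutions exist when $q=1$ and $\lambda_-=0$ \cite{AW}.

The proof in \cite{ST} is long. Starting from the theorem of \cite{SW}, it studies a two-parameter family of Weiss functionals, identifies two transition exponents, and classifies an auxiliary vanishing order defined through the $H^1$ norm. An iterative semicontinuity argument and a blow-up analysis then show that the auxiliary order is the usual one. The extensions to $0<q<1$ \cite{ST2} and to the fractional Laplacian \cite{To} also rely on the two-parameter family. For unequal exponents in the two phases, non-degeneracy holds for local minimizers and fails in general \cite{SoTo}.

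We show that none of these steps is needed for the classification or for non-degeneracy. One Weiss functional suffices, and unique continuation comes out as a consequence.

\subsection{Statement of the main results}

By a solution we mean a weak solution $u\in H^1_\loc(B_1)$. Since $|f(s)|\le C(1+|s|)$, interior estimates \cite[Chapter 9]{GT} give $u \in W^{2,p}_\loc\cap C^{1,\alpha}_\loc$ for all $p<\infty$ and $\alpha<1$. We write $S_r(x_0)=\pa B_r(x_0)$, and omit the center when it is $0$. The nodal set and the singular set are
\[
Z(u):=\{u=0\}, \qquad \Sigma(u):=\{u=|\nabla u|=0\}.
\]
The \emph{vanishing order} at $x_0\in Z(u)$ is
\[
\cV(u,x_0):=\sup\Big\{\beta>0:\ \lim_{r\to0^+}\frac1{r^{N-1+2\beta}}\int_{S_r(x_0)}u^2=0\Big\}\in[1,+\infty].
\]

\begin{theorem}[Strong unique continuation]\label{thm: sucp}
Let $\lambda_\pm\ge0$ and let $u$ solve \eqref{eq}. If $\cV(u,x_0)=+\infty$ at some $x_0\in Z(u)$, then $u\equiv0$.
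\end{theorem}

The central result is the following.

\begin{theorem}[Vanishing orders and non-degeneracy]\label{thm: main}
Let $\lambda_\pm>0$, let $u\not\equiv0$ solve \eqref{eq}, and let $x_0\in Z(u)$. Then $\cV(u,x_0)$ is either $\gamma$ or a positive integer smaller than $\gamma$, and
\[
\liminf_{r\to0^+}\frac1{r^{N-1+2\cV(u,x_0)}}\int_{S_r(x_0)}u^2>0.
\]
\end{theorem}

The next two theorems describe $u$ and $Z(u)$ near a zero.

\begin{theorem}[Blow-ups]\label{thm: blow}
Let $u$ and $x_0$ be as in Theorem \ref{thm: main}.
\begin{itemize}
\item[($i$)] If $d=\cV(u,x_0)<\gamma$, there are a homogeneous harmonic polynomial $P_{x_0}\not\equiv0$ of degree $d$ and $\delta\in(0,1)$ such that, for each $R<1-|x_0|$ and a suitable $C$,
\begin{equation}\label{exp}
|u(x_0+x)-P_{x_0}(x)|+|x|\,|\nabla u(x_0+x)-\nabla P_{x_0}(x)|\le C|x|^{d+\delta}\quad\text{in }B_R.
\end{equation}
\item[($ii$)] If $\cV(u,x_0)=\gamma$, every sequence $r_n\to0^+$ has a subsequence along which
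\[
\frac{u(x_0+r_nx)}{\big(r_n^{1-N}\int_{S_{r_n}(x_0)}u^2\big)^{1/2}}\to\bar u\quad\text{in }C^{1,\alpha}_\loc(\R^N)\text{ for all }\alpha<1.
\]
The limit $\bar u\not\equiv0$ is $\gamma$-homogeneous and solves $-\Delta\bar u=\mu f(\bar u)$ in $\R^N$ for some $\mu\ge0$. If $\mu=0$, then $\gamma\in\N$.
\end{itemize}
\end{theorem}

Theorem \ref{thm: main} splits $\Sigma(u)$ into $\cS(u):=\{2\le\cV(u,\cdot)<\gamma\}$ and $\cT(u):=\{\cV(u,\cdot)=\gamma\}$.

\begin{theorem}[Dimension and partial stratification]\label{thm: nodal}
Let $\lambda_\pm>0$ and let $u\not\equiv0$ solve \eqref{eq}, with $Z(u)\ne\emptyset$.
\begin{itemize}
\item[($i$)] $Z(u)$ has Hausdorff dimension $N-1$, and $Z(u)\setminus\Sigma(u)$ is a $C^{1,\alpha}$ hypersurface. The set $\Sigma(u)$ has dimension at most $N-2$, and is discrete if $N=2$.
\item[($ii$)] $\cT(u)$ is relatively closed in $B_1$. Moreover $\cS(u)=\bigcup_{j=0}^{N-2}\cS^j(u)$, where $\cS^j(u)$ is covered by countably many $j$-dimensional $C^{1,\delta}$ graphs.
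\end{itemize}
\end{theorem}

These statements are Theorems 1.2--1.4 and 1.6--1.8 of \cite{ST}, except that the strata with $j<N-2$ are stated there with Lipschitz graphs. Our contribution is the proof. We do not revisit the construction of homogeneous solutions in \cite[Theorem 1.10]{ST}, which is independent of the above.

Here is the argument for Theorem \ref{thm: main}. Rescale $u$ with degree $\gamma$. Let $H(r)$ be the squared $L^2$ norm of the rescaled function on the unit sphere, $Q(r)$ a multiple of its potential energy, and $W(r)$ its Weiss energy. If $\liminf_{r\to0^+}H(r)=0$, then $W\ge0$ at all scales. In that case
\begin{equation}\label{key}
r\frac{d}{dr}\Big(\frac WH\Big)\ \ge\ 2\Big(\frac QH\Big)^2 .
\end{equation}
Hence $W/H$ is bounded and $Q/H\to0$ along a sequence of radii. When both phases are present, this contradicts the compactness of the trace operator.

Several ingredients are borrowed. The monotonicity of $W$ is due to Weiss \cite{W98}, and the sign of $W(0^+)$ is related to degeneracy, through blow-ups, in \cite{AW,MW,SoTo}. Inequality \eqref{key} is an analogue of the frequency formula of Varvaruca and Weiss for degenerate stagnation points of water waves \cite[Section 7]{VW}, where the square of the nonlinear term is used in the same way. The monotonicity of $W/H$ appears in \cite[Section 4.2]{ST}, but the right-hand side of \eqref{key} is discarded there. The contradiction through traces appears in \cite[Section 4.1]{ST}, after a longer preparation. The simplification comes from keeping that right-hand side, and from working with $H$ from the start. No result of \cite{ST} or \cite{SW} is assumed below.

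\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec: pre} contains the Taylor expansion below order $\gamma$ and the identities for $W$. Theorems \ref{thm: sucp} and \ref{thm: main} are proved in Sections \ref{sec: sucp} and \ref{sec: main}. Sections \ref{sec: blow} and \ref{sec: nodal} deduce Theorems \ref{thm: blow} and \ref{thm: nodal}; they play no role in the proof of the first two theorems.

\section{Preliminaries}\label{sec: pre}

In this section and the next we only assume $\lambda_\pm\ge0$.

\subsection{Expansions below the critical order}

We start from a classical linear estimate, see \cite[Lemma 1.1]{CF}. We include a proof in order to control the constant.

\begin{lemma}\label{lem: linear}
Let $\tau>1$ be a non-integer. Suppose that $\|v\|_{C^1(\overline{B_R})}\le M$, and that $\|\Delta v\|_{L^\infty(B_r)}\le Mr^{\tau-2}$ for all $r\le R$. Then there is a harmonic polynomial $T$ of degree less than $\tau$ such that
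\[
|v-T|+|x|\,|\nabla(v-T)|\le C|x|^\tau\quad\text{in }B_R,\qquad C=C(N,\tau,R,M).
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor\tau\rfloor$ and $r_k=2^{-k}R$, and let $h_k$ be harmonic in $B_{r_k}$ with $h_k=v$ on $S_{r_k}$. By the maximum principle, $|v-h_k|\le Cr_k^\tau$ in $B_{r_k}$. So the harmonic functions $w_0=h_0$ and $w_k=h_k-h_{k-1}$ satisfy $|w_k|\le Cr_k^\tau$ in $B_{r_k}$. Let $T_k$ be the Taylor polynomial of order $m$ of $w_k$ at $0$. It is harmonic, and the derivative estimates for harmonic functions give
\[
|T_k|\le C\sum_{j=0}^m r_k^{\tau-j}|x|^j\ \text{ in }\R^N,\qquad |w_k-T_k|\le Cr_k^{\tau-m-1}|x|^{m+1}\ \text{ in }B_{r_k}.
\]
As $m<\tau$, the series $T=\sum_kT_k$ converges. For $r_{k+1}\le|x|<r_k$ write
\[
v-T=(v-h_k)+\sum_{i\le k}(w_i-T_i)-\sum_{i>k}T_i .
\]
Since $m<\tau<m+1$, summing geometric series bounds each of the three terms by $Cr_k^\tau$. The gradient bound follows from the interior estimate in $B_{|x|/2}(x)$ if $|x|\le R/2$, and from the bounds on $v$ and $T$ otherwise.
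\end{proof}

Iterating the lemma gives \cite[Proposition 2.1]{ST}, with uniform constants.

\begin{proposition}\label{prop: exp}
Let $-\Delta u=f(u)$ in $B_R(x_0)$, with $R\le1$ and $u(x_0)=0$. Suppose that $\lambda_\pm\le M$ and $\|u\|_{C^1(\overline{B_R(x_0)})}\le M$. Then one of the following holds:
\begin{itemize}
\item[($i$)] $d=\cV(u,x_0)$ is an integer with $1\le d<\gamma$, and \eqref{exp} holds for a homogeneous harmonic polynomial $P_{x_0}\not\equiv0$ of degree $d$;
\item[($ii$)] $\cV(u,x_0)\ge\gamma$.
\end{itemize}
In both cases,
\begin{equation}\label{unif}
|u(x_0+x)|\le C_\beta|x|^\beta\quad\text{in }B_R,\quad\text{for all }0<\beta<\min\{\cV(u,x_0),\gamma\}.
\end{equation}
The exponent $\delta$ depends only on $q$. The constants depend only on $N,q,R,M$ and $\beta$.
\end{proposition}

\begin{proof}
Let $\tau_0=1$, and choose non-integers $\tau_1,\tau_2,\dots$ with
\[
\frac14\le\frac{\tau_{k+1}-\tau_k}{(2-q)(\gamma-\tau_k)}\le\frac12 .
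\]
Then $\tau_k\nearrow\gamma$, $\tau_{k+1}-\tau_k<1$ and $\tau_{k+1}-2\le(q-1)\tau_k$.

Suppose that $|u(x_0+x)|\le C_k|x|^{\tau_k}$, which is true for $k=0$. The equation gives $|\Delta u|\le Cr^{\tau_{k+1}-2}$ in $B_r(x_0)$, so Lemma \ref{lem: linear} applies with $\tau=\tau_{k+1}$. The resulting polynomial $T$ is $O(|x|^{\tau_k})$. The degrees of its homogeneous components therefore lie in $[\tau_k,\tau_{k+1})$, an interval containing at most one integer $d$.

If $T\not\equiv0$, we obtain ($i$) and \eqref{unif}. This can happen for only finitely many $k$, so $\delta$ and the constants are uniform. If $T\equiv0$, the hypothesis holds for $k+1$ and we continue. If the process never stops, we obtain ($ii$) and \eqref{unif}.
\end{proof}

\subsection{The Weiss functional}

Fix a solution $u$ and a point $x_0\in B_1$. For $0<r<1-|x_0|$, the function
\[
u_r(x):=r^{-\gamma}u(x_0+rx)
\]
again solves \eqref{eq}. With $F(s):=sf(s)=\lambda_+(s^+)^q+\lambda_-(s^-)^q$, we set
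\[
H(r):=\int_{S_1}u_r^2,\qquad D(r):=\int_{B_1}|\nabla u_r|^2,\qquad Q(r):=\frac{2-q}{q}\int_{B_1}F(u_r)\ge0,
\]
and
\[
W:=D-\gamma(H+Q).
\]
Note that $\gamma Q=\frac2q\int_{B_1}F(u_r)$ and $(\gamma-1)Q=\int_{B_1}F(u_r)$. A dot denotes the derivative $r\,\pa_r$, so that $\dot u_r=x\cdot\nabla u_r-\gamma u_r$.

\begin{lemma}\label{lem: weiss}
We have
\begin{equation}\label{id}
\dot W=2\int_{S_1}\dot u_r^2,\qquad \dot H=2(W+Q),\qquad \dot H^2\le2H\dot W.
\end{equation}
In particular $W$ is non-decreasing. Whenever $r$ and $sr$ lie in $(0,1-|x_0|)$,
\begin{equation}\label{osc}
\int_{S_1}(u_{sr}-u_r)^2\le\frac12\,|\log s|\,|W(r)-W(sr)|.
\end{equation}
Finally, with $C=C(N,q,\lambda_\pm)$,
\begin{equation}\label{coer}
\gamma Q\le\frac12D+C(1+H),\qquad W\ge\frac12D-C(1+H).
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in H^2_\loc$, the map $r\mapsto u_r\in H^1(B_1)$ is of class $C^1$. The chain rule gives $\pa_rF(u_r)=qf(u_r)\pa_ru_r$ a.e., also when $q=1$. Green's formula and the equation then yield
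\[
\dot W=2\int_{B_1}\big(\nabla u_r\cdot\nabla\dot u_r-f(u_r)\dot u_r\big)-2\gamma\int_{S_1}u_r\dot u_r
=2\int_{S_1}(\pa_\nu u_r-\gamma u_r)\,\dot u_r=2\int_{S_1}\dot u_r^2
\]
for a.e.\ $r$, and hence for all $r$ because the last term is continuous. In the same way,
\[
\frac12\dot H=\int_{S_1}u_r\dot u_r=\int_{S_1}u_r\,\pa_\nu u_r-\gamma H=D-(\gamma-1)Q-\gamma H=W+Q.
\]
The Cauchy--Schwarz inequality, applied to $\int_{S_1}u_r\dot u_r$, completes \eqref{id}. Applied to $u_r-u_{sr}=\int_{sr}^r\dot u_\rho\,d\rho/\rho$, it gives \eqref{osc}. By the H\"older and Poincar\'e inequalities,
\begin{equation}\label{holder}
Q\le C\Big(\int_{B_1}u_r^2\Big)^{q/2}\le C(D+H)^{q/2}.
\end{equation}
As $q<2$, Young's inequality gives \eqref{coer}.
\end{proof}

\section{Strong unique continuation}\label{sec: sucp}

We first show that degeneracy forces the Weiss functional to be non-negative.

\begin{lemma}\label{lem: A}
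If $\liminf_{r\to0^+}H(r)=0$, then $W(r)\ge0$ for all $r$.
\end{lemma}

\begin{proof}
Let $r_n\to0^+$ with $H(r_n)\to0$. By \eqref{coer} and monotonicity, $W(0^+)$ is finite. For $0<s<1$, \eqref{osc} gives $H(sr)\le2H(r)+|\log s|\,(W(r)-W(0^+))$. Since $u_r(sx)=s^\gamma u_{sr}(x)$, it follows that
\[
\int_{B_1}u_r^2=\int_0^1s^{N-1+2\gamma}H(sr)\,ds\le2H(r)+W(r)-W(0^+).
\]
The right-hand side tends to $0$ along $r_n$, so $Q(r_n)\to0$ by \eqref{holder}. As $W\ge-\gamma(H+Q)$, we obtain $W(0^+)\ge0$, and the claim follows by monotonicity.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem: B}
Let $R<1-|x_0|$. Suppose that $W\ge0$ on $(0,R]$ and $H(R)>0$, and set $K:=W(R)/H(R)$. Then on $(0,R]$
\[
e^{-K/2}\Big(\frac rR\Big)^{2K+1}H(R)\le H(r)\le H(R),\qquad \frac WH\le K,
\]
and
\[
\int_0^R\Big(\frac QH\Big)^2\,\frac{dr}r\le\frac K2 .
\]
\end{lemma}

\begin{proof}
The function $H$ is non-decreasing, because $\dot H=2(W+Q)\ge0$. Let $(r_0,R]$, with $r_0\ge0$, be the maximal interval on which $H>0$. On this interval \eqref{id} gives
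\[
r\frac{d}{dr}\Big(\frac WH\Big)=\frac{H\dot W-W\dot H}{H^2}\ge\frac{\dot H(\dot H-2W)}{2H^2}=\frac{2(W+Q)Q}{H^2}\ge2\Big(\frac QH\Big)^2 .
\]
Since $W/H\ge0$, we conclude that $W/H\le K$ on $(r_0,R]$ and that $\int_{r_0}^R(Q/H)^2\,dr/r\le K/2$. Moreover
\[
r\frac{d}{dr}\log H=\frac{2W}H+\frac{2Q}H\le2K+1+\Big(\frac QH\Big)^2 .
\]
Integrating against $dr/r$ proves the lower bound for $H$ on $(r_0,R]$. If $r_0$ were positive, this bound would give $H(r_0)>0$, against maximality. Hence $r_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sucp}]
If $\cV(u,x_0)=+\infty$, then $H(r)=o(r^m)$ for every $m$. Lemma \ref{lem: A} gives $W\ge0$, and Lemma \ref{lem: B} then forces $H(R)=0$ for every $R$. Thus $u\equiv0$ in $B_{1-|x_0|}(x_0)$. The same conclusion applies at every interior point of $Z(u)$. The interior of $Z(u)$ is therefore non-empty and relatively closed in $B_1$, so it equals $B_1$.
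\end{proof}

\section{Classification of the vanishing orders, and non-degeneracy}\label{sec: main}

From now on $\lambda_\pm>0$ and $u\not\equiv0$.

\begin{proposition}\label{prop: neg}
At every $x_0\in B_1$ we have $W(0^+)<0$ and $\liminf_{r\to0^+}H(r)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: A} it suffices to prove the first claim. Suppose that $W(0^+)\ge0$. Theorem \ref{thm: sucp} provides $R$ with $H(R)>0$, so Lemma \ref{lem: B} applies. Since $dr/r$ has infinite mass on $(0,R)$, there are radii $r_n\le R$ with $Q(r_n)/H(r_n)\to0$. Let $v_n:=u_{r_n}/\sqrt{H(r_n)}$. Evaluating all functionals at $r_n$, we find
\[
\int_{S_1}v_n^2=1,\qquad \int_{B_1}|\nabla v_n|^2=\frac WH+\gamma+\gamma\,\frac QH\le C,
\]
and, because $H(r_n)\le H(R)$,
\[
\min\{\lambda_+,\lambda_-\}\int_{B_1}|v_n|^q\le\int_{B_1}F(v_n)=(\gamma-1)\,H^{1-q/2}\,\frac QH\to0 .
\]
Hence $v_n\rightharpoonup0$ in $H^1(B_1)$. The trace operator $H^1(B_1)\to L^2(S_1)$ is compact, so $\int_{S_1}v_n^2\to0$, a contradiction.
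\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
In case ($i$) of Proposition \ref{prop: exp}, the order is an integer $d<\gamma$, and
\[
r^{1-N-2d}\int_{S_r(x_0)}u^2\to\int_{S_1}P_{x_0}^2>0 .
\]
In case ($ii$) we have $\cV(u,x_0)\ge\gamma$. By Proposition \ref{prop: neg}, $r^{1-N-2\gamma}\int_{S_r(x_0)}u^2=H(r)$ is bounded away from $0$ for small $r$. So $\cV(u,x_0)=\gamma$, and $u$ is non-degenerate at $x_0$.
\end{proof}

\section{Blow-up limits}\label{sec: blow}

We follow the outline of \cite[Section 6]{ST}, with two shortcuts. The doubling estimate follows at once from $W<0$. The semicontinuity argument of \cite[Section 5]{ST} is replaced by the uniformity of \eqref{unif}, as in the linear theory \cite{Han00}.

\begin{proof}[Proof of Theorem \ref{thm: blow}]
Part ($i$) is contained in Proposition \ref{prop: exp}, so let $\cV(u,x_0)=\gamma$. By Proposition \ref{prop: neg}, $W<0$ and $H\ge c>0$ for small $r$. For such $r$, \eqref{coer} gives $D+Q+|W|\le CH$, and then $|\dot H|\le CH$ by \eqref{id}. Consequently, for fixed $\rho\ge1$ and large $n$,
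\[
D(\rho r_n)+H(\rho r_n)\le C\rho^CH(r_n).
\]
The functions in the statement are $v_n:=u_{r_n}/\sqrt{H(r_n)}$. They are thus bounded in $H^1(B_\rho)$ for every $\rho$, and they solve
\[
-\Delta v_n=\mu_nf(v_n),\qquad \mu_n:=H(r_n)^{q/2-1}\le C .
\]
By interior estimates, along a subsequence $\mu_n\to\mu$ and $v_n\to\bar u$, weakly in $W^{2,p}_\loc$ and strongly in $C^{1,\alpha}_\loc$, for all $p<\infty$ and $\alpha<1$. In particular $\int_{S_1}\bar u^2=1$. The equation $-\Delta\bar u=\mu f(\bar u)$ holds in $\{\bar u\ne0\}$ by convergence. It also holds a.e.\ in $\{\bar u=0\}$, where both sides vanish. It remains to prove homogeneity.

Suppose first that $W(0^+)>-\infty$. Divide \eqref{osc} at $r=r_n$ by $H(r_n)\ge c$ and let $n\to\infty$. We obtain $s^{-\gamma}\bar u(sx)=\bar u(x)$ for all $x\in S_1$ and $s>0$.

Suppose now that $W(0^+)=-\infty$. Then $H(r)\to\infty$ by \eqref{coer}, so $\mu=0$. Hence $\bar u=\sum_jp_j$, with $p_j$ a harmonic polynomial homogeneous of degree $j$. The inequality $W(r_n)<0$ reads
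\[
\int_{B_1}|\nabla v_n|^2<\gamma\int_{S_1}v_n^2+\frac{2\mu_n}q\int_{B_1}F(v_n),
\]
and in the limit it gives $\sum_j(j-\gamma)\int_{S_1}p_j^2\le0$. On the other hand $\cV(v_n,0)=\gamma$, so \eqref{unif} holds for $v_n$ in $B_1$ with constants independent of $n$. Thus $|\bar u|\le C_\beta|x|^\beta$ in $B_1$ for all $0<\beta<\gamma$, and $p_j=0$ for $j<\gamma$. As in \cite[Lemma 4.1]{W01}, the two facts together force $p_j=0$ for every $j\ne\gamma$.

Finally, a non-trivial homogeneous harmonic function in $\R^N$ has integer degree. So $\mu=0$ implies $\gamma\in\N$.
\end{proof}

\section{Dimension and structure of the nodal set}\label{sec: nodal}

The remaining arguments are standard. We use Federer's dimension reduction, as \cite{ST} does, and Whitney's extension theorem, in the manner of \cite{GP}.

Let $\cF$ be the class of non-trivial solutions to $-\Delta v=\mu f(v)$, for any $\mu\ge0$, in a ball or in $\R^N$. A \emph{blow-up} of $v\in\cF$ at $y\in Z(v)$ is a homogeneous $\bar v\in\cF$ which is the limit in $C^1_\loc(\R^N)$ of functions $v_n(x)=c_nv(y+r_nx)$, with $c_n>0$ and $r_n\to0^+$. Every sequence $r_n\to0^+$ has a subsequence that produces a blow-up. This follows from Theorems \ref{thm: sucp} and \ref{thm: blow} if $\mu>0$, and from analyticity if $\mu=0$. For $v$ defined in $\R^N$, let $L(v):=\{e\in\R^N:\ \pa_ev\equiv0\}$.

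\begin{lemma}\label{lem: fed}
Let $v\in\cF$ and $s>0$.
\begin{itemize}
\item[($a$)] If $v$ is homogeneous and $\bar v$ is a blow-up of $v$ at $y$, then $L(\bar v)\supset L(v)+\R y$.
\item[($b$)] If $v$ is defined in $\R^N$ and $\Sigma(v)\ne\emptyset$, then $\dim L(v)\le N-2$.
\item[($c$)] At $\cH^s$-a.e.\ $y\in\Sigma(v)$ there is a blow-up $\bar v$ with $\cH^s(\Sigma(\bar v))>0$.
\end{itemize}
\end{lemma}

\begin{proof}
($a$) Clearly $L(v)\subset L(\bar v)$. If $v$ has degree $\kappa$, Euler's identity gives $(y+r_nx)\cdot\nabla v_n=\kappa r_nv_n$. In the limit, $y\cdot\nabla\bar v=0$.

($b$) Otherwise, after a rotation, $v=w(x_1)$ with $-w''=\mu f(w)$. The locally Lipschitz function $\frac12(w')^2+\frac\mu qF(w)$ has zero derivative a.e., and it vanishes at a singular point. Hence $w\equiv0$, a contradiction.

($c$) Let $\cH^s_\infty$ be the Hausdorff content. It has the same null sets as $\cH^s$, and for any $A\subset\R^N$ one has $\limsup_{r\to0^+}r^{-s}\cH^s_\infty(A\cap B_r(y))>0$ at $\cH^s$-a.e.\ $y\in A$; see \cite[Chapter 11]{Gi}. Take such a point $y$ for $A=\Sigma(v)$, and blow up along radii that realize the upper limit. By $C^1$ convergence, every open cover of $\Sigma(\bar v)\cap\overline{B_1}$ also covers $\Sigma(v_n)\cap\overline{B_1}$ for large $n$. Therefore $\cH^s_\infty(\Sigma(\bar v))>0$.
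\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nodal}-($i$)]
Suppose that $\cH^s(\Sigma(u))>0$ for some $s>N-2$. By ($c$), there are homogeneous $v\in\cF$ with $\cH^s(\Sigma(v))>0$. Choose one with $\dim L(v)$ maximal. By ($b$) we have $\cH^s(L(v))=0$, so ($c$) applies at some $y\in\Sigma(v)\setminus L(v)$. Then ($a$) contradicts maximality.

Let $N=2$, and suppose that points $x_n\ne x_0$ of $\Sigma(u)$ converge to $x_0\in B_1$. Blowing up at $x_0$ with $r_n=|x_n-x_0|$ gives a homogeneous $v\in\cF$ with a singular point $y\in S_1$. A blow-up $\bar v$ of $v$ at $y$ has $0\in\Sigma(\bar v)$ and $y\in L(\bar v)$, against ($b$).

The implicit function theorem shows that $Z(u)\setminus\Sigma(u)$ is a $C^{1,\alpha}$ hypersurface, so $Z(u)$ has dimension at most $N-1$. Since $Z(u)\ne\emptyset$ and $u\not\equiv0$, the strong maximum principle shows that $u$ changes sign. Thus $Z(u)$ meets every segment joining a ball in $\{u>0\}$ to a ball in $\{u<0\}$. Its projection on a suitable hyperplane then contains a disc, and $\cH^{N-1}(Z(u))>0$.
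\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nodal}-($ii$)]
The constant in \eqref{unif} is locally uniform in $x_0$, and $\cV(u,\cdot)\le\gamma$. Passing to the limit in \eqref{unif} shows that $\cV(u,\cdot)$ is upper semicontinuous on $Z(u)$. In particular $\cT(u)$ is relatively closed.

Let $\cS^j(u):=\{y\in\cS(u):\ \dim L(P_y)=j\}$. By ($b$) with $\mu=0$, only $j\le N-2$ occurs. Fix $x_0\in\cS^j(u)$, and let $d=\cV(u,x_0)$. The order is upper semicontinuous and takes finitely many values, so for small $\rho$ the set
\[
E:=\{y\in Z(u)\cap\overline{B_\rho(x_0)}:\ \cV(u,y)=d\}
\]
is compact. Put $T_y:=P_y(\cdot-y)$ for $y\in E$. By Proposition \ref{prop: exp}, these polynomials have uniformly bounded coefficients, and $|T_y-T_z|\le C|y-z|^{d+\delta}$ in $B_{|y-z|}(y)$ for $y,z\in E$. All norms on polynomials of degree at most $d$ are equivalent, so by scaling
\[
|\pa^\sigma(T_y-T_z)(y)|\le C|y-z|^{d+\delta-|\sigma|}\qquad\text{for every multi-index }|\sigma|\le d .
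\]
Under these conditions, Whitney's theorem \cite[Chapter VI, Theorem 4]{St} provides $U\in C^{d,\delta}(\R^N)$ whose Taylor polynomial of order $d$ at each $y\in E$ is $T_y$.

The $C^{1,\delta}$ map $(\pa^\sigma U)_{|\sigma|=d-1}$ vanishes on $E$, and its differential at $x_0$ has kernel $L(P_{x_0})$. So $N-j$ of its components have independent gradients at $x_0$. By the implicit function theorem, near $x_0$ the set $E$ lies on a $j$-dimensional $C^{1,\delta}$ graph. For each $d$, countably many such neighborhoods cover the points of order $d$ in $\cS^j(u)$.
\end{proof}

\end{document}
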